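\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the overlap central limit theorem}\\[1mm]
{\Large\bf for the $p$-spin model with external field}

\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the central limit theorem of Bardina,
M\'arquez-Carreras, Rovira and Tindel for the overlaps of the $p$-spin model
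with external field. It covers all joint moments, with the same error term, on
a larger range of temperatures. Decoupling one spin yields a single linear
relation between moments. Written with a signed sum over replicas, this
relation is solved by summing it over one index and then over the other, and
the solution is a Gaussian integration by parts formula. The estimates of
those authors on the concentration of the overlap and on the free energy are
recovered along the way.
\end{abstract}

\section{Introduction}

In an external field and at high temperature, the overlaps of the
Sherrington--Kirkpatrick (SK) model have jointly Gaussian fluctuations of size
$N^{-1/2}$. This was proved independently by Talagrand \cite{T03}, who
estimated all the moments, and by Guerra and Toninelli \cite{GT}, who worked
with characteristic functions. For a single overlap, convergence in law has
recently been extended to the whole strict Almeida--Thouless region \cite{KN}.

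The corresponding theorem for $p$-spin interactions, for all joint moments and
with a rate, is the main result of Bardina, M\'arquez-Carreras, Rovira and
Tindel \cite{BMRT}. We give a short proof of it. Fix $p\ge2$, $\beta>0$ and
$h>0$. For $N\ge p$ and $\si\in\Sigma_N=\{-1,1\}^N$, let
$$
-H_N(\si)=\beta u_N\sum_{|J|=p}g_J\,\si_J+h\sum_{i\le N}\si_i,
\qquad u_N^2=\frac{p!}{2N^{p-1}},\qquad \si_J=\prod_{i\in J}\si_i .
$$
Here $J$ runs over the $p$-element subsets of $\{1,\dots,N\}$, and the $g_J$
are independent standard Gaussian variables. Put $Z_N=\sum_\si e^{-H_N(\si)}$.
The replicas $\si^1,\si^2,\dots$ are independent samples from the Gibbs measure
$e^{-H_N}/Z_N$. Their average is denoted by $\langle\cdot\rangle$, and
$\nu=\be\langle\cdot\rangle$.

Let $\xi(x)=\beta^2x^p/2$, let $Y$ be standard Gaussian, and let $q\in[0,1]$
solve
\begin{equation}\label{q}
q=\be\, m^2,\qquad m=\tanh\big(\xi'(q)^{1/2}\,Y+h\big).
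\end{equation}
A solution exists by the intermediate value theorem, and $q>0$ because $h>0$.
We study the array $X=(X_{ab})_{a\ne b}$ defined by
$$
X_{ab}=\sqrt N\,(R_{ab}-q),\qquad R_{ab}=\frac1N\sum_{i\le N}\si_i^a\si_i^b,
$$
under the assumption
\begin{itemize}
\item[{\bf (H$'$)}] \qquad $\beta^2p(p-1)<1/4$.
\end{itemize}
Hypothesis (H) of \cite{BMRT} requires $8p^2\beta^2e^{16\beta^2p}\le1/2$. It
gives $\beta^2p^2<1/16$, and so it implies (H$'$).

To describe the limit, set $\hat q_4=\be\, m^4$, $\lambda=\xi''(q)$ and
$$
\alpha=1-2q+\hat q_4,\qquad \gamma=q-\hat q_4,\qquad \delta=\hat q_4-q^2,
$$
$$
\rho_1=1-\lambda\alpha,\qquad \rho_2=1-\lambda(\alpha-2\gamma).
$$
Note that $\alpha=\be(1-m^2)^2\in(0,1]$ and $\gamma,\delta\ge0$. Under (H$'$) we
have $\lambda<1/8$, so $\rho_2\ge\rho_1>0$. Let
$\zeta_{ab}=\zeta_{ba}$, $\zeta_a$ and $\zeta$ be independent centered Gaussian
variables with respective variances
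\begin{equation}\label{V}
V_2=\frac{\alpha}{\rho_1},\qquad V_1=\frac{\gamma}{\rho_1\rho_2},\qquad
V_0=\frac{\delta\rho_1+4\lambda\gamma^2}{\rho_1\rho_2^2},
\end{equation}
and put $W_{ab}=\zeta_{ab}+\zeta_a+\zeta_b+\zeta$. We prove that, for every
polynomial $F$ in finitely many entries of the array,
\begin{equation}\label{main}
\nu\big(F(X)\big)=\be\,F(W)+O(N^{-1/2}).
\end{equation}
This yields Theorems 7.2--7.5 and Corollary 7.6 of \cite{BMRT}, together with
their Theorem 3.9 and Proposition 5.1. We also reprove their Theorems 3.4 and
4.4, on exponential moments and on the free energy. (Numbers refer to the arXiv
version.)

Two methods have been used for theorems of this kind. The one that gives the
rate (\cite[Sections 1.8 and 1.10]{T11}, \cite{BMRT}, \cite{SW}) splits the
overlap into components of three types. It computes their variances by
separate cavity expansions, and then runs an induction for each type. In
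\cite{BMRT} it is applied to $R_{12}^{p-1}$, which calls for a cavity of $p-1$
spins. The other method, that of \cite{GT}, is the closest to ours. There the
cavity equations give a closed linear system for the characteristic function
and some companion quantities, and convergence in law follows. The matrix of
the system is not written down, its possible singularity needs a separate
argument, and the covariance is taken from \cite{G}. For one overlap the system
has size three; see \cite{CCM} for an explicit instance in a related model.

We keep the idea of a closed linear system, with a polynomial test function and
a cavity of one spin. The simplification lies in how the system is written and
solved. With the signed sum (\ref{S}), the whole system, for any number of
replicas, is the single relation (\ref{key}). Summing it twice solves it. The
solution is the integration by parts formula for $W$, up to $O(N^{-1/2})$, and
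it gives at once the centering, the covariance and all higher moments with
their rate. There is no matrix to invert and no preliminary variance
computation. The components of the overlap appear only at the end, in order to
restate the result in the form of \cite{BMRT}.

The other ingredients are known. The two interpolations are those of Guerra
\cite{G} and Talagrand \cite{T03}, and Lemma \ref{lexp} is Talagrand's cavity
expansion. Section \ref{sconc} is Lata\l a's argument
\cite[Section 1.4]{T11}, with absolute values inserted so that odd $p$ is
covered. The signed sum is a rigorous form of the physicists' sum over
$n\to0$ replicas \cite{MPV,P}, and $\rho_1,\rho_2$ correspond to the stability
eigenvalues of \cite{AT}. Approximate Gaussian integration by parts was used
for other observables of the SK model in \cite{C,CC}. Our proofs quote only
Gaussian integration by parts and the inequalities of H\"older and Hoeffding.

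Section \ref{sint} sets up the interpolation. Sections \ref{sconc} and
\ref{sfree} treat the concentration of the overlap and the free energy. The
linear relation is derived and solved in Section \ref{smom}, and Section
\ref{sclt} contains the limit theorems. The Appendix matches our constants with
those of \cite{BMRT}.

The constants $K$, $L$ and those in $O(\cdot)$ may depend on $p,\beta,h$ and on
the polynomials under consideration. They never depend on $N$, on the
interpolation parameter $t$, or on the spins. We write $x\simeq y$ when
$x-y=O(N^{-1/2})$.

\section{The interpolation method}\label{sint}

This section introduces the signed sum and one differentiation formula, which
will be applied along two paths.

\subsection{Notations and definitions}

If a sequence $(x_a)_{a\ge1}$ is constant for $a>n$, put
\begin{equation}\label{S}
\Su_a\,x_a=\sum_{a\le n}x_a-n\,x_{n+1}.
\end{equation}
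This is the sum of the differences between the $x_a$ and their final value, so
it does not depend on the choice of $n$. It obeys three rules:
\begin{center}
$\Su$ is linear;\qquad $\Su_a1=0$;\qquad
$\Su$ is the ordinary sum on finitely supported sequences.
\end{center}

Every array $(x_{ab})$ to which we apply $\Su$ is invariant under permutations
of the labels larger than some $n$, where $n$ does not depend on $N$. Then
$\Su_b\,x_{ab}$ is defined and is constant for $a>n$, so $\Su_a\Su_b\,x_{ab}$
is defined too. Both are finite linear combinations of entries, with
coefficients independent of $N$. They can therefore be applied to relations
involving $\simeq$ or $O(\cdot)$. We abbreviate
$\Su_{a\ne b}\,x_{ab}=\Su_a\Su_b\,\one_{a\ne b}\,x_{ab}$. For a symmetric array
and $n=2$, the definition gives
\begin{equation}\label{n2}
\tfrac12\,\Su_{a\ne b}\,x_{ab}=x_{12}-2x_{13}-2x_{23}+3x_{34}.
\end{equation}

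Given a set $I$ of sites, we replace the interactions that meet $I$ by
independent fields. Let $z_1,\dots,z_N$ be new independent standard Gaussian
variables, and set
$$
U(\si)=\beta u_N\sum_{J\cap I\ne\emptyset}g_J\,\si_J,\qquad
U'(\si)=\xi'(q)^{1/2}\sum_{i\in I}z_i\si_i,
$$
$$
-H_{N,t}=(-H_N-U)+\sqrt t\,U+\sqrt{1-t}\,U',\qquad 0\le t\le1 .
$$
The three terms are independent. Define $Z_{N,t}$ and $\nu_t$ from $H_{N,t}$,
so that $\nu_1=\nu$. Under $\nu_0$, each sequence $(\si_i^a)_{a\ge1}$ with
$i\in I$ is independent of the spins at all other sites. Given $z_i$, its terms
are independent, with a common mean distributed as $m$. Finally, let
$$
\kappa(\si,\tau)=\be\big[U(\si)U(\tau)-U'(\si)U'(\tau)\big],\qquad
\kappa_{ab}=\kappa(\si^a,\si^b).
$$
Observe that $\kappa(\si,\si)$ does not depend on $\si$.

\subsection{The derivative along the path}

\begin{proposition}\label{pder}
For $f:\Sigma_N^n\to\mathbb R$ and $0<t<1$,
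\begin{equation}\label{der}
\nu_t'(f)=\tfrac12\,\Su_{a\ne b}\,\nu_t(f\kappa_{ab}),\qquad
\frac{d}{dt}\,\be\log Z_{N,t}=\tfrac12\,\nu_t(\kappa_{11}-\kappa_{12}).
\end{equation}
Both formulas remain true if a constant is added to $\kappa$.
\end{proposition}

\pf Let $\Psi$ be a smooth function on $\mathbb R^{\Sigma_N}$ with bounded
first and second derivatives. Gaussian integration by parts gives
$$
\frac d{dt}\,\be\,\Psi(-H_{N,t})=\frac12\sum_{\si,\tau}\kappa(\si,\tau)\,
\be\,\partial_\si\partial_\tau\Psi(-H_{N,t}).
$$
As functions of the vector $-H_{N,t}$, the logarithm of the partition function
and the Gibbs averages satisfy
$$
\partial_\si\log Z=\langle\one_{\si^1=\si}\rangle,\qquad
\partial_\si\langle f\rangle=\Su_a\langle f\,\one_{\si^a=\si}\rangle,
$$
the second identity being the quotient rule. Differentiating once more, we
obtain the formula for $\log Z_{N,t}$, as well as
$\nu_t'(f)=\frac12\Su_a\Su_b\,\nu_t(f\kappa_{ab})$. Since
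$\Su_a\Su_b\one_{a=b}=\Su_a\Su_b1=0$, neither the constant diagonal of $\kappa$
nor an added constant contributes to this sum.
\epf

\subsection{Particular cases: all the sites and one site}

\begin{lemma}\label{lker}
If $I=\{1,\dots,N\}$, then, after a constant is added to $\kappa$,
\begin{equation}\label{kall}
\kappa_{ab}=N\big[\xi(R_{ab})-\xi(q)-\xi'(q)(R_{ab}-q)\big]+O(1).
\end{equation}
If $I=\{N\}$, then
\begin{equation}\label{kone}
\kappa_{ab}=\si_N^a\si_N^b\,\big[\xi'(R_{ab})-\xi'(q)\big]+O(1/N).
\end{equation}
\end{lemma}

\pf Among the $N^r$ ordered $r$-tuples of sites, only $O(N^{r-1})$ repeat a
site or contain the site $N$. Hence
$$
r!\sum_{|J|=r}\si_J^a\si_J^b=(NR_{ab})^r+O(N^{r-1}),
$$
whether or not $J$ is allowed to contain $N$. Take $r=p$ in the first case and
$r=p-1$ in the second.
\epf

\section{Concentration of the overlap}\label{sconc}

Here and in the next section $I=\{1,\dots,N\}$. We bound the exponential
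moments of $X_{12}^2$ along the whole path.

\begin{theorem}\label{tconc}
Under {\rm (H$'$)}, there is $\theta_0>0$ such that
$\nu_t\big(\exp(\theta_0X_{12}^2)\big)\le K$ for $0\le t\le1$. Consequently,
equation {\rm (\ref{q})} has only one solution, and
\begin{equation}\label{mom}
\nu\big((R_{12}-q)^{2l}\big)\le\Big(\frac{Ll}{N}\Big)^l,\qquad l\ge1,
\end{equation}
with $L$ independent of $l$.
\end{theorem}

\pf Let $\Lambda=\xi''(1)$, so that $\Lambda<1/8$. Since $|\xi''|\le\Lambda$ on
$[-1,1]$, relation (\ref{kall}) gives
\begin{equation}\label{kbd}
|\kappa_{ab}|\le\tfrac12\Lambda X_{ab}^2+K .
\end{equation}
Take $f=\exp(\theta X_{12}^2)$ with $\theta\ge0$. For $a\ne b$, H\"older's
inequality yields $\nu_t(X_{ab}^2X_{12}^{2j})\le\nu_t(X_{12}^{2j+2})$. Summing
the exponential series, we get $\nu_t(X_{ab}^2f)\le\nu_t(X_{12}^2f)$. The
absolute values of the coefficients in (\ref{n2}) add up to $8$, so by
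(\ref{der}) and (\ref{kbd}),
$$
\nu_t'(f)\le4\Lambda\,\nu_t(X_{12}^2f)+K\nu_t(f).
$$
Choose $\theta_0>0$ with $\theta_1:=\theta_0+4\Lambda<1/2$. The function
$\varphi(t)=\nu_t\big(\exp((\theta_1-4\Lambda t)X_{12}^2)\big)$ then satisfies
$\varphi'\le K\varphi$, so it is enough to bound $\varphi(0)$.

Under $\nu_0$ the variables $\si_i^1\si_i^2\in\{-1,1\}$ are independent with
mean $q$. Hoeffding's lemma gives $\nu_0(e^{xX_{12}})\le e^{x^2/2}$ for all
real $x$. Put $x=\sqrt{2\theta_1}\,Y$ and average over $Y$. This gives
$\varphi(0)\le(1-2\theta_1)^{-1/2}$, which proves the first claim.

It follows that $\nu(X_{12}^{2l})\le K\,l!\,\theta_0^{-l}$, whence (\ref{mom}).
In particular, every solution $q$ of (\ref{q}) equals $\lim_N\nu(R_{12})$.
\epf

\section{The free energy}\label{sfree}

The same path gives the replica-symmetric formula with its rate. This section
is not needed for the central limit theorem.

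\begin{theorem}
Under {\rm (H$'$)},
\begin{multline*}
\frac1N\,\be\log Z_N=\frac{\beta^2}4\big[1-pq^{p-1}+(p-1)q^p\big]\\
+\log2+\be\log\cosh\big(\xi'(q)^{1/2}Y+h\big)+O(1/N).
\end{multline*}
\end{theorem}

\pf By (\ref{kbd}) and Theorem \ref{tconc}, $\nu_t(\kappa_{12})=O(1)$. So
(\ref{der}) and (\ref{kall}) give
$$
\frac d{dt}\,\be\log Z_{N,t}=\frac N2\big[\xi(1)-\xi(q)-\xi'(q)(1-q)\big]+O(1).
$$
Integrate, starting from
$\be\log Z_{N,0}=N\,\be\log\big(2\cosh(\xi'(q)^{1/2}Y+h)\big)$.
\epf

\section{Moment computations}\label{smom}

We now take $I=\{N\}$ and assume (H$'$). The goal is to express
$\nu(X_{ab}F(X))$ in terms of the derivatives of $F$.

\subsection{The cavity relation}

For $a\ne b$, write
$$
\ep_a=\si_N^a,\qquad y_{ab}=\ep_a\ep_b-q,\qquad X^-_{ab}=X_{ab}-y_{ab}/\sqrt N .
$$
The array $X^-$ does not involve the last spin, so under $\nu_0$ it is
independent of $(\ep_a)$. By (\ref{q}) we have $\nu_0(y_{ab})=0$. For $c\ne d$,
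the number $\Gamma_{ab,cd}=\nu_0(y_{ab}y_{cd})=\nu_0(y_{ab}\ep_c\ep_d)$ equals
$1-q^2$, $q-q^2$ or $\hat q_4-q^2$, according as the two pairs share two
labels, one or none. That is,
\begin{equation}\label{Gam}
\Gamma_{ab,cd}=\alpha\,\one_{\{a,b\}=\{c,d\}}
+\gamma\,(\one_{c=a}+\one_{c=b}+\one_{d=a}+\one_{d=b})+\delta .
\end{equation}

\begin{lemma}\label{lexp}
Let $f$ be a fixed polynomial in the variables $X^-_{cd}$ and $\ep_c$. Then
\begin{equation}\label{exp}
\nu_t(f)\simeq\nu_0(f),\qquad
\sqrt N\,\big(\nu(f)-\nu_0(f)\big)\simeq
\frac\lambda2\,\Su_{c\ne d}\,\nu_0\big(f\,\ep_c\ep_dX^-_{cd}\big).
\end{equation}
\end{lemma}

\pf By (\ref{kone}), $\kappa$ is bounded. Hence (\ref{der}) gives
$|\nu_t'(X_{12}^{2l})|\le K\nu_t(X_{12}^{2l})$, and so
$\nu_t(X_{12}^{2l})\le K\nu(X_{12}^{2l})$. By (\ref{mom}) and H\"older's
inequality, every fixed polynomial in $X$, $X^-$ and $\ep$ therefore has bounded
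moments under $\nu_t$. Taylor's formula in (\ref{kone}) gives
$$
\sqrt N\,\kappa_{cd}=\lambda\,\ep_c\ep_dX^-_{cd}
+O\big((1+X_{cd}^2)/\sqrt N\big),
$$
and thus
\begin{equation}\label{der1}
\sqrt N\,\nu_t'(f)\simeq
\frac\lambda2\,\Su_{c\ne d}\,\nu_t\big(f\,\ep_c\ep_dX^-_{cd}\big).
\end{equation}
The right-hand side is bounded, which proves the first claim. Applied to the
polynomials $f\ep_c\ep_dX^-_{cd}$, that claim lets us replace $\nu_t$ by
$\nu_0$ on the right of (\ref{der1}). Integrating over $t$ gives the second
claim.
\epf

Fix a polynomial $F$ in variables $x_{ab}=x_{ba}$, $a\ne b$. Define three
symmetric arrays, all equal to zero on the diagonal, by
$$
M_{ab}=\nu\big(X_{ab}F(X)\big),\qquad D_{ab}=\nu\big(\partial_{ab}F(X)\big),
\qquad \psi_{ab}=D_{ab}+\lambda M_{ab}.
$$
Put $\psi_a=\Su_b\,\psi_{ab}$ and $\bar\psi=\frac12\Su_a\,\psi_a$, and likewise
for $M$ and $D$. The array $D$ has finite support, so
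$D_a=\sum_bD_{ab}$ and $\bar D=\sum_{a<b}D_{ab}$.

\begin{proposition}\label{pkey}
For $a\ne b$,
\begin{equation}\label{key}
M_{ab}\simeq\alpha\,\psi_{ab}+\gamma\,(\psi_a+\psi_b)+\delta\,\bar\psi .
\end{equation}
\end{proposition}

\pf By symmetry between the sites, $M_{ab}=\sqrt N\,\nu(y_{ab}F(X))$. Expand
$F(X)=F(X^-+y/\sqrt N)$ around $X^-$:
$$
M_{ab}\simeq\sqrt N\,\nu\big(y_{ab}F(X^-)\big)
+\sum_{c<d}\nu\big(y_{ab}y_{cd}\,\partial_{cd}F(X^-)\big).
$$
Apply the second part of (\ref{exp}) to the first term, and the first part to
the other terms. By independence under $\nu_0$ we have
$\nu_0(y_{ab}F(X^-))=0$, and
$$
M_{ab}\simeq\frac12\,\Su_{c\ne d}\,\Gamma_{ab,cd}\,
\nu_0\big(\lambda X^-_{cd}F(X^-)+\partial_{cd}F(X^-)\big).
$$
For any fixed polynomial $P$, Lemma \ref{lexp} and Taylor's formula give
$\nu_0(P(X^-))\simeq\nu(P(X^-))\simeq\nu(P(X))$. Hence
$M_{ab}\simeq\frac12\Su_{c\ne d}\,\Gamma_{ab,cd}\,\psi_{cd}$. By (\ref{Gam}),
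this is (\ref{key}).
\epf

\subsection{Solving the relation}

\begin{proposition}\label{psol}
For $a\ne b$,
\begin{equation}\label{ibp}
M_{ab}\simeq V_2\,D_{ab}+V_1\,(D_a+D_b)+V_0\,\bar D .
\end{equation}
\end{proposition}

\pf The rules for $\Su$ give $\Su_b\one_{b\ne a}=-1$ and
$\Su_b\one_{b\ne a}\psi_b=2\bar\psi-\psi_a$. Multiply (\ref{key}) by
$\one_{b\ne a}$ and apply $\Su_b$, and then apply $\frac12\Su_a$ to the result.
We obtain in turn
$$
M_a\simeq(\alpha-2\gamma)\,\psi_a+(2\gamma-\delta)\,\bar\psi,\qquad
\bar M\simeq(\alpha-2\gamma)\,\bar\psi .
$$
Since $\psi=D+\lambda M$, these two relations and (\ref{key}) become
\begin{align*}
\rho_2\,\bar\psi&\simeq\bar D,\\
\rho_2\,\psi_a&\simeq D_a+\lambda(2\gamma-\delta)\,\bar\psi,\\
\rho_1M_{ab}&\simeq\alpha D_{ab}+\gamma\,(\psi_a+\psi_b)+\delta\,\bar\psi .
\end{align*}
Substitute the first two lines into the third. The coefficients of $D_{ab}$ and
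of $D_a+D_b$ in $M_{ab}$ are $V_2$ and $V_1$. The coefficient of $\bar D$ is
\begin{equation}\label{V0}
\frac{\delta\rho_2+2\lambda\gamma(2\gamma-\delta)}{\rho_1\rho_2^2},
\end{equation}
which equals $V_0$ because $\rho_2=\rho_1+2\lambda\gamma$.
\epf

\begin{remark}
{\rm The Almeida--Thouless condition $\rho_1>0$ can also be read from
(\ref{key}). Drop (H$'$), and assume only that all moments of $X_{12}$ under
$\nu$ are bounded in $N$. Nothing more was used in Proposition \ref{pkey}. For
$F=x_{12}$, symmetry between replicas gives
$$
\Delta:=M_{13}-M_{12}+M_{24}-M_{34}
=-\tfrac14\,\nu\big((X_{12}-X_{13}-X_{24}+X_{34})^2\big)\le0 .
$$
In the same combination of the relations (\ref{key}), the terms in $\gamma$ and
$\delta$ cancel, leaving $\rho_1\Delta\simeq-\alpha<0$. Thus
$\rho_2\ge\rho_1>0$. Proposition \ref{psol} and the next section therefore hold
at any temperature at which these moments are bounded.}
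\end{remark}

\section{Central limit theorems}\label{sclt}

We first prove (\ref{main}), and then put it in the form given in \cite{BMRT}.

\begin{theorem}\label{tmain}
Under {\rm (H$'$)}, every polynomial $F$ satisfies
$$
\nu\big(F(X)\big)=\be\,F(W)+O(N^{-1/2}).
$$
\end{theorem}

\pf The covariance of $W$ is
$\be\,W_{ab}W_{cd}=V_2\one_{\{a,b\}=\{c,d\}}+V_1|\{a,b\}\cap\{c,d\}|+V_0$.
So (\ref{ibp}) says that
$$
\nu\big(X_{ab}F(X)\big)\simeq
\sum_{c<d}\be[W_{ab}W_{cd}]\;\nu\big(\partial_{cd}F(X)\big).
$$
By Gaussian integration by parts, the same relation holds exactly with $W$ and
$\be$ in place of $X$ and $\nu$. The theorem is trivial for constants. Every
other monomial has the form $x_{ab}F$, and the derivatives of $F$ have lower
degree than $x_{ab}F$. Induction on the degree finishes the proof.
\epf

Let $Q_{ab}=R_{ab}^{p-1}-q^{p-1}$, and let each star denote a separate replica
that has been integrated against the Gibbs measure. The components considered
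in \cite{BMRT} are
$$
T=Q_{**},\qquad T_a=Q_{a*}-Q_{**},\qquad T_{ab}=Q_{ab}-Q_{a*}-Q_{b*}+Q_{**}.
$$
Set $s=(p-1)q^{p-2}$ and
\begin{equation}\label{ABC}
A=s\sqrt{V_2},\qquad B=s\sqrt{V_1},\qquad C=s\sqrt{V_0}.
\end{equation}

\begin{corollary}\label{cor}
Assume {\rm (H$'$)}. For every $k\ge1$,
\begin{align}
\nu\big((R_{12}-q)^k\big)
&=\be[Y^k]\Big(\frac{A^2+2B^2+C^2}{s^2N}\Big)^{k/2}+O\big(N^{-(k+1)/2}\big),
\label{c1}\\
\nu\big(Q_{12}^k\big)
&=\be[Y^k]\Big(\frac{A^2+2B^2+C^2}{N}\Big)^{k/2}+O\big(N^{-(k+1)/2}\big).
\label{c2}
\end{align}
Moreover, if $k_0$, $(k_a)_{a\le n}$ and $(k_{ab})_{a<b\le n}$ are nonnegative
integers with sum $k$, then
\begin{multline}\label{c3}
\nu\Big(T^{k_0}\prod_aT_a^{k_a}\prod_{a<b}T_{ab}^{k_{ab}}\Big)\\
=N^{-k/2}\,\be[(CY)^{k_0}]\prod_a\be[(BY)^{k_a}]\prod_{a<b}\be[(AY)^{k_{ab}}]
+O\big(N^{-(k+1)/2}\big).
\end{multline}
\end{corollary}

\pf Relation (\ref{c1}) is Theorem \ref{tmain} for $F=x_{12}^k$. Since
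$\sqrt N\,Q_{ab}=sX_{ab}+O(X_{ab}^2/\sqrt N)$, that theorem and the moment
bounds also give
\begin{equation}\label{cQ}
\nu\big(F(\sqrt N\,Q)\big)\simeq\be\,F(sW)
\end{equation}
for every polynomial $F$. This contains (\ref{c2}).

For (\ref{c3}), give each of the $k$ factors two labels $c,d>n$ of its own.
Replace a factor $T$, $T_a$ or $T_{ab}$ by, respectively,
$$
Q_{cd},\qquad Q_{ac}-Q_{cd},\qquad Q_{ab}-Q_{ac}-Q_{bd}+Q_{cd}.
$$
The average is unchanged, because the replicas are independent given the
disorder. Now apply (\ref{cQ}). The same combinations of entries of $W$ are
$\zeta$, $\zeta_a$ and $\zeta_{ab}$, plus centered variables that carry the
label $c$ or $d$. These extra variables are independent of all the other
factors, so they can be deleted without changing the expectation. What remains
is (\ref{c3}).
\epf

The case $k=1$ of (\ref{c1}) is the bound $|\nu(R_{12})-q|\le K/N$ of
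\cite[Theorem 3.9]{BMRT}. Taking $F=(x_{13}-x_{14}-x_{23}+x_{24})^2$ in
(\ref{cQ}) gives their Proposition 5.1, namely
$$
\nu\big((Q_{13}-Q_{14}-Q_{23}+Q_{24})^2\big)=\frac{4A^2}{N}+O(N^{-3/2}).
$$

\section{Appendix}

We check that the objects in Corollary \ref{cor} are those of \cite{BMRT}.
There $T_{ab}$, $T_a$ and $T$ are defined by centering the tensors
$(\si^a)^{\otimes(p-1)}$ at their Gibbs mean. The scalar product of two such
tensors is $(NR_{ab})^{p-1}$, so expanding their definitions gives ours.

For the constants, note that $\lambda=\beta^2ps/2$, that
$\alpha-2\gamma=1-4q+3\hat q_4$, and that $2\gamma-\delta=2q+q^2-3\hat q_4$.
Also $s+\beta^2\frac p2A^2=s(1+\lambda V_2)=s/\rho_1$. With (\ref{V}) and
(\ref{V0}), definition (\ref{ABC}) becomes
\begin{align*}
A^2&=\frac{(p-1)^2q^{2(p-2)}(1-2q+\hat q_4)}{1-\lambda(1-2q+\hat q_4)},\\[1mm]
B^2&=\frac{s\,(q-\hat q_4)\,(s+\beta^2\frac p2A^2)}{1-\lambda(1-4q+3\hat q_4)},\\[1mm]
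C^2&=s\;\frac{(\hat q_4-q^2)(s+\beta^2\frac p2A^2)
+\beta^2p\,(2q+q^2-3\hat q_4)B^2}{1-\lambda(1-4q+3\hat q_4)}.
\end{align*}
These are the formulas of \cite[Section 6]{BMRT}, except for one misprint. The
statement of Proposition 6.1 in the arXiv version has $q^{2(p-1)}$ in the
numerator of $A^2$. Its proof, and Proposition 5.1 of that paper, have
$q^{2(p-2)}$, as above.

\begin{thebibliography}{99}

\bibitem{AT} J. R. L. de Almeida, D. J. Thouless, Stability of the
Sherrington--Kirkpatrick solution of a spin glass model. {\it J. Phys. A}
{\bf 11} (1978), 983--990.

\bibitem{BMRT} X. Bardina, D. M\'arquez-Carreras, C. Rovira, S. Tindel, The
$p$-spin interaction model with external field. {\it Potential Anal.} {\bf 21}
(2004), 311--362. arXiv:math/0212201.

\bibitem{CCM} F. Camilli, P. Contucci, E. Mingione, Central limit theorem for
the overlaps on the Nishimori line. arXiv:2305.19943.

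\bibitem{C} S. Chatterjee, Spin glasses and Stein's method. arXiv:0706.3500.

\bibitem{CC} S. Chatterjee, N. Crawford, Central limit theorems for the energy
density in the Sherrington--Kirkpatrick model. arXiv:0810.3279.

\bibitem{G} F. Guerra, Sum rules for the free energy in the mean field spin
glass model. {\it Fields Inst. Commun.} {\bf 30} (2001), 161--170.

\bibitem{GT} F. Guerra, F. L. Toninelli, Central limit theorem for fluctuations
in the high temperature region of the Sherrington--Kirkpatrick spin glass
model. {\it J. Math. Phys.} {\bf 43} (2002). arXiv:cond-mat/0201092.

\bibitem{KN} S. Kusuoka, S. Nakajima, A quantitative replica-symmetric bound for
Sherrington--Kirkpatrick model in the entire de Almeida--Thouless region.
arXiv:2608.23413.

\bibitem{MPV} M. M\'ezard, G. Parisi, M. A. Virasoro, {\it Spin Glass Theory and
Beyond}. World Scientific, 1987.

\bibitem{P} G. Parisi, On the probabilistic formulation of the replica approach
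to spin glasses. arXiv:cond-mat/9801081.

\bibitem{SW} Y. Sheng, Q. Wu, Central limit theorem of overlap for the mean
field Ghatak--Sherrington model. arXiv:2312.15774.

\bibitem{T03} M. Talagrand, {\it Spin Glasses: A Challenge for Mathematicians}.
Springer, 2003.

\bibitem{T11} M. Talagrand, {\it Mean Field Models for Spin Glasses, Volume I}.
Springer, 2011.

\end{thebibliography}

\end{document}
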